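\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\isom}{\cong}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Morita equivalence and genus one curves]%
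{Morita equivalence and the algebras associated to genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haile, Han, Kuo and Fisher showed by explicit calculation that a genus
one curve of degree $2$, $3$ or $4$ determines an Azumaya algebra on
its Jacobian minus the origin, and they identified its Brauer class.
We give a short proof, needing no computer algebra, based on the
observation that the module category of the algebra depends only on
the curve. The proof is the same in every degree, and so also
establishes Fisher's conjectured generalisation.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic different from $2$ and $3$, and
let $C/K$ be a smooth genus one curve with Jacobian $E$. Suppose that
$C$ is given by a model $f$ of degree $n \ge 2$. This means a binary
quartic if $n=2$, a ternary cubic if $n=3$, a pair of quadrics if
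$n=4$, and in general the equations of a genus one normal curve in
$\PP^{n-1}$. From $f$ one writes down generators and relations for a
non-commutative algebra $A_f$, as recalled in Section~\ref{sec:def}.

The two theorems below are the main results of Fisher \cite{F} when
$n \le 4$, and were conjectured by him \cite[Section 2.5]{F} when
$n \ge 5$. The first goes back to Haile and Han \cite{HH} for $n=2$,
and to Haile \cite{Haile} and Kuo \cite{Kuo} for $n=3$; see also
\cite{ChK}.

\begin{Theorem}
\label{thm1}
For every $n \ge 2$, the centre $Z$ of $A_f$ is isomorphic to the ring
of regular functions on $U = E \setminus \{0\}$, and $A_f$ is an
Azumaya $Z$-algebra which is free of rank $n^2$ as a $Z$-module.
\end{Theorem}

Two isomorphisms $Z \isom K[U]$ differ by an automorphism of the
elliptic curve $E$. We make a canonical choice in
Theorem~\ref{thm1:alt}. Then $A_f$ has a class in $\Br(U)$, and
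$\Br(E) \subset \Br(U) \subset \Br(K(E))$. On the other hand $C$ has a
class in $H^1(K,E)$, and writing $\ev_0$ for evaluation at the origin,
there is a standard isomorphism
\begin{equation}
\label{myisom}
H^1(K,E) \isom \ker\big(\ev_0 : \Br(E) \to \Br(K)\big).
\end{equation}

\begin{Theorem}
\label{thm2}
For every $n \ge 2$, the class of $A_f$ lies in $\Br(E)$, and is the
image of the class of $C$ under~\eqref{myisom}.
\end{Theorem}

The proofs in \cite{F} treat each degree separately, with the help of
Magma. They construct central elements, follow these through changes
of co-ordinates, and then calculate with normal forms and with cyclic
and dihedral algebras. We argue instead that the $A_f$-modules are the
quasi-coherent sheaves on $C$ with no cohomology. This description does
not mention $f$, so all models of $C$ give Morita equivalent algebras.
Over a separable closure of $K$ one such model is a Weierstrass
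equation, and its algebra can be found in a few lines. This proves
Theorem~\ref{thm1}. For Theorem~\ref{thm2} we let $A_f$ act on a
Riemann--Roch space at the generic point of $E$. The explicit
generators for $Z$ found in \cite{F} are not needed, and we do not
recover those formulae.

The link between finite-dimensional representations of such algebras
and vector bundles with trivial direct image (Ulrich bundles) is due
to Van den Bergh \cite{VdB}. The work closest to ours is that of
Kulkarni \cite{Kulkarni} on binary forms, and of Krashen and Lieblich
\cite{KL} on finite morphisms. They show that a certain
\emph{quotient}, the reduced Clifford algebra, is Azumaya, and they
identify its centre using a moduli space. By admitting modules of
infinite dimension we reach the algebra itself, and Morita's theorem
then takes the place of the moduli theory.

Section~\ref{sec:def} defines $A_f$ and treats the Weierstrass case.
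Section~\ref{sec:mod} describes the $A_f$-modules, and
Sections~\ref{sec:pf1} and~\ref{sec:pf2} deduce the two theorems. No
earlier result about the algebras $A_f$ is assumed.

\section{The algebra $A_f$}
\label{sec:def}

\subsection{Genus one models}
We put the definitions of \cite[Section 2]{F} in a common form. Let
$S = K[\alpha,\beta]$ with its usual grading, and write $C = \Proj R$
with $R = S[z_1,\ldots,z_m]/I$, where each $z_i$ has degree $e$, as
follows.
\begin{itemize}
\item If $n=2$ then $m=1$, $e=2$ and $I = (z_1^2 - f(\alpha,\beta))$.
\item If $n \ge 3$ then $m = n-2$, $e=1$, the co-ordinates on
$\PP^{n-1}$ are $z_1,\ldots,z_m,\alpha,\beta$, and $I$ is the
homogeneous ideal of $C$.
\end{itemize}
We require that $\alpha$ and $\beta$ have no common zero on $C$. This
is automatic for $n=2$. For $n=3,4$ it is the hypothesis made in
\cite{F} (see Theorem 4.1 there), and we understand the conjecture for
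$n \ge 5$ to carry the same hypothesis. Thus
\[ \pi = (\alpha : \beta) : C \to \PP^1 = \Proj S \]
is a finite morphism of degree $n$. We put $x = \alpha/\beta$, and let
$H$ be the divisor of poles of $x$, so that $\OO_C(H) = \pi^*\OO(1)$.

The associative $K$-algebra $A = A_f$ has generators $u_{ij}$ for
$1 \le i \le m$ and $0 \le j \le e$. To give the relations, put
\[ \widehat{z}_i = \sum_{j=0}^e u_{ij} \alpha^j \beta^{e-j}, \]
where $\alpha$ and $\beta$ are central indeterminates, and equate
coefficients in the identities
\[ \widehat{z}_i \widehat{z}_j = \widehat{z}_j \widehat{z}_i, \qquad
g(\alpha,\beta,\widehat{z}_1,\ldots,\widehat{z}_m) = 0
\quad \text{ for all } g \in I. \]
For a field extension $k/K$, the same model over $k$ gives the algebra
$A_k = A \otimes_K k$.

\subsection{Weierstrass equations}
An elliptic curve $y^2 = x^3 + ax + b$ over $k$ has the degree $2$
model $\alpha^3\beta + a\alpha\beta^3 + b\beta^4$. Its algebra $W$ is
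generated by $r,s,t$ subject to $(rx^2 + sx + t)^2 = x^3 + ax + b$,
that is,
\[ r^2 = 0, \quad rs + sr = 1, \quad rt + tr = -s^2, \quad
st + ts = a, \quad t^2 = b. \]
The next lemma is a form of \cite[Lemma 5.2]{F}. The matrices and the
choice of matrix units are taken from there, and we give the proof in
full.

\begin{Lemma}
\label{lem:W}
Let $B = k[\xi,\eta]/(\eta^2 - \xi^3 - a\xi - b)$. There is an
isomorphism of $k$-algebras $\theta : W \to \Mat_2(B)$ with
\begin{equation}
\label{theta}
\theta(r) x^2 + \theta(s) x + \theta(t) =
\begin{pmatrix} \eta & x^2 + \xi x + \xi^2 + a \\
x - \xi & -\eta \end{pmatrix}.
\end{equation}
\end{Lemma}

\begin{proof}
The square of this matrix is the scalar $x^3 + ax + b$, so $\theta$ is
well defined.

The element $X = s^2$ is central in $W$, since $s$ commutes with the
scalars $rs + sr$ and $st + ts$. Hence $e_{12} = r$ and
$e_{21} = s - Xr$ satisfy $e_{12}^2 = e_{21}^2 = 0$ and
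$e_{12}e_{21} + e_{21}e_{12} = 1$. They therefore generate a system of
matrix units, and $W = \Mat_2(B')$ where $B'$ is their centraliser. In
these terms
\[ r = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad
s = \begin{pmatrix} 0 & X \\ 1 & 0 \end{pmatrix}, \qquad
t = \begin{pmatrix} Y & t_{12} \\ t_{21} & t_{22} \end{pmatrix} \]
for some $Y, t_{ij} \in B'$. The relation $rt + tr = -X$ gives
$t_{21} = -X$ and $t_{22} = -Y$. The top left entries of $st + ts = a$
and $t^2 = b$ then give $t_{12} = X^2 + a$ and $Y^2 = X^3 + aX + b$.
As $X$ and $Y$ commute, $\xi \mapsto X$ and $\eta \mapsto Y$ define a
homomorphism $\Mat_2(B) \to W$ that is left inverse to $\theta$. So
$\theta$ is injective. Its image contains the standard matrix units,
and hence also the entries $\xi$ and $\eta$ of $\theta(s)$ and
$\theta(t)$. So $\theta$ is surjective.
\end{proof}

\section{Modules over $A_f$}
\label{sec:mod}

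Modules are left modules, with no finiteness condition. For a curve
$X$ we write $\NN(X)$ for the category of quasi-coherent sheaves $\FF$
on $X$ with $H^0(X,\FF) = H^1(X,\FF) = 0$.

\subsection{Sheaves with no cohomology}
For coherent sheaves the following lemma is a familiar criterion for
being Ulrich; see \cite[Section 2]{ES}. The proof is Beilinson's
resolution of the diagonal \cite{Beilinson}.

\begin{Lemma}
\label{lem:P1}
Let $\GG$ be a quasi-coherent sheaf on $\PP^1$, and
$M = H^0(\PP^1,\GG)$. Then $\GG(-1)$ belongs to $\NN(\PP^1)$ if and
only if the natural map $M \otimes_K \OO \to \GG$ is an isomorphism.
\end{Lemma}

\begin{proof}
A direct sum of copies of $\OO(-1)$ has no cohomology, which proves
one direction. For the other, consider the exact sequence
$0 \to \OO(-1,-1) \to \OO \to \OO_\Delta \to 0$ of the diagonal in
$\PP^1 \times \PP^1$. Its terms are flat over the first factor, so it
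stays exact on tensoring with the pull-back of $\GG$ from that factor.
Pushing forward to the second factor gives an exact sequence
\[ H^0(\GG(-1)) \otimes \OO(-1) \to M \otimes \OO \to \GG
\to H^1(\GG(-1)) \otimes \OO(-1), \]
whose outer terms vanish if $\GG(-1)$ belongs to $\NN(\PP^1)$.
\end{proof}

\begin{Proposition}
\label{prop:equiv}
The functor $\FF \mapsto H^0(C,\FF(H))$ is a $K$-linear equivalence
from $\NN(C)$ to the category of $A$-modules.
\end{Proposition}

\begin{proof}
Let $M$ be a $K$-vector space. An $S$-linear endomorphism of
$M \otimes S$ of degree $e$ is a form of degree $e$ in $\alpha,\beta$
with coefficients in $\End_K(M)$. So the definition of $A$ says that
an $A$-module structure on $M$ is the same as a graded $R$-module
structure on $M \otimes S$ extending the action of $S$. Likewise the
$A$-linear maps $M \to M'$ are the same as the $R$-linear maps
$M \otimes S \to M' \otimes S$ of degree $0$.

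Since $\pi$ is affine, $\pi_*$ preserves cohomology and detects
isomorphisms of quasi-coherent sheaves. Given $\FF$ in $\NN(C)$, put
$\GG = \FF(H)$ and $M = H^0(C,\GG)$. Lemma~\ref{lem:P1} gives
$\pi_*\GG = M \otimes \OO$. Therefore the graded $R$-module
$\Gamma_*(\GG) = \bigoplus_d H^0(C,\GG(dH))$ is $M \otimes S$, and $M$
is an $A$-module.

Conversely, if $M$ is an $A$-module, then the graded $R$-module
$N = M \otimes S$ defines a sheaf $\widetilde{N}$ on $C$ with
$\pi_*\widetilde{N} = M \otimes \OO$, and so $\widetilde{N}(-H)$
belongs to $\NN(C)$. The natural maps $N \to \Gamma_*(\widetilde{N})$
and $\Gamma_*(\GG)^{\sim} \to \GG$ are isomorphisms, because on
$\PP^1$ they become the corresponding maps for the free module
$M \otimes S$ and the free sheaf $M \otimes \OO$. The two
constructions are thus mutually inverse.
\end{proof}

\subsection{Riemann--Roch spaces}
\label{sec:RR}
Let $k/K$ be a field extension, and $D$ a divisor of degree $n$ on
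$C_k$ that is not linearly equivalent to $H$. By Riemann--Roch,
$\OO(D-H)$ belongs to $\NN(C_k)$, and the corresponding $A_k$-module
is the $n$-dimensional space $\LL(D) = H^0(C_k,\OO(D)) \subset k(C)$.
Explicitly, for $w \in \LL(D)$, the $u_{ij} w$ are the unique elements
of $\LL(D)$ such that
\begin{equation}
\label{action}
\frac{z_i}{\beta^e} \, w = \sum_{j=0}^e x^j \, (u_{ij} w)
\end{equation}
in $k(C)$. The uniqueness has two immediate consequences.
\begin{itemize}
\item[(a)] If $\divv h = D' - D$ then multiplication by $h$ is an
isomorphism of $A_k$-modules $\LL(D') \to \LL(D)$.
\item[(b)] If $\sigma : k \to k'$ is an embedding of fields over $K$,
then the induced injection $\sigma : \LL(D) \to \LL(\sigma D)$ is
$A$-linear.
\end{itemize}

\section{Proof of Theorem~\ref{thm1}}
\label{sec:pf1}

We prove a more precise statement, which also fixes the identification
of the centre used in Theorem~\ref{thm2}.

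\begin{Theorem}
\label{thm1:alt}
Let $Z$ be the centre of $A = A_f$.
\begin{enumerate}
\item There is an isomorphism $\iota : Z \to K[U]$ such that, for all
$k$ and $D$ as in Section~\ref{sec:RR}, each $z \in Z$ acts on
$\LL(D)$ as the scalar $\iota(z)(P)$, where $P = [H-D] \in U(k)$.
\item The $Z$-algebra $A$ is Azumaya, and free of rank $n^2$.
\end{enumerate}
\end{Theorem}

We use Morita's theorem \cite[\S 18]{Lam} in the following form. If
$B$ and $B'$ are $k$-algebras, then any $k$-linear equivalence from
$B$-modules to $B'$-modules is isomorphic to $V \otimes_B -$, where
$V$ is a finitely generated projective right $B$-module, and $B'$ acts
on $V$ through an isomorphism of $k$-algebras $B' \isom \End_B(V)$.

\subsection{Separably closed fields}

\begin{Lemma}
\label{lem:split}
Let $k \supset K$ be separably closed. Then
$A_k \isom \End_{k[U]}(V)$ for a projective $k[U]$-module $V$ of rank
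$n$, in such a way that each element $g$ of the centre $k[U]$ acts on
$\LL(D)$ as the scalar $g([H-D])$.
\end{Lemma}

\begin{proof}
Choose $O \in C(k)$, identify $C_k$ with $E_k$ via
$P \mapsto [(P) - (O)]$, and take a Weierstrass equation for this
curve. The ring $B$ in Lemma~\ref{lem:W} is then $k[U]$. That lemma,
and Proposition~\ref{prop:equiv} applied to each of our two models of
$C_k$, give $k$-linear equivalences
\[ \{B\text{-modules}\} \to \{W\text{-modules}\} \to \NN(C_k)
\to \{A_k\text{-modules}\}, \]
the first being $N \mapsto N^2$. By Morita's theorem the composite is
$V \otimes_B -$, with $V$ finitely generated projective and
$A_k \isom \End_B(V)$.

We follow the residue field $k_P$ of a point $P = (x_0,y_0) \in U(k)$
along this chain. In the Weierstrass co-ordinates $x,y$, the space
$\LL(3(O) - (P))$ has basis $w_1 = x - x_0$, $w_2 = y - y_0$, and
\[ y w_1 = y_0 w_1 + (x - x_0) w_2, \qquad
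y w_2 = (x^2 + x_0 x + x_0^2 + a) w_1 - y_0 w_2. \]
Comparing with \eqref{theta} and \eqref{action} shows that this space
is the $W$-module $k_P^2$. Since $x$ has divisor of poles $2(O)$, the
corresponding sheaf is $\OO((O) - (P))$. Therefore
\[ V \otimes_B k_P \isom \LL(H + (O) - (P)) \]
as $A_k$-modules. The right hand side has dimension $n$, so $V$ has
rank $n$. By (a) it is isomorphic to $\LL(D)$ whenever $[H-D] = P$,
and $g \in B$ acts on the left hand side as $g(P)$.
\end{proof}

\subsection{Descent}
We now prove Theorem~\ref{thm1:alt}. Let $\Kbar$ be a separable
closure of $K$. For $k \supset K$ separably closed, the centre of
$A_k$ is $Z \otimes_K k$, and so Lemma~\ref{lem:split} gives an
isomorphism $\iota_k : Z \otimes_K k \to k[U]$. Put
$\iota = \iota_{\Kbar}$. If $z \in Z$ and $\sigma : \Kbar \to k$ is an
embedding over $K$, then by (b)
\[ \iota_k(z)(\sigma P) = \sigma\big(\iota(z)(P)\big)
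\quad \text{ for all } P \in U(\Kbar). \]
Since $U(\Kbar)$ is infinite, $\iota_k(z) = \sigma(\iota(z))$. Taking
$k = \Kbar$ shows that $\iota$ maps $Z$ to $K[U]$. This map is an
isomorphism, since it becomes one over $\Kbar$. For any separably
closed $k$ we now have $\iota_k(z) = \iota(z)$. This proves (i) for
such $k$, and hence by (b) for all $k$.

By Lemma~\ref{lem:split}, the $Z$-algebra $A$ becomes $\End(V)$ after
the faithfully flat extension $Z \to Z \otimes_K \Kbar$. Hence $A$ is
projective of rank $n^2$ over $Z$, and
$A \otimes_Z A^{\op} \to \End_Z(A)$ is bijective. In other words $A$
is Azumaya. Finally, a finitely generated projective module over a
Dedekind domain is free if its determinant is trivial. The determinant
of $A$ lies in $\Pic(U) = E(K)$, which injects into
$\Pic(U_{\Kbar}) = E(\Kbar)$. Its image there is the determinant of
$V \otimes V^\vee$, which is trivial. So $A$ is free. \qed

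\section{Proof of Theorem~\ref{thm2}}
\label{sec:pf2}

\subsection{Galois cohomology}
\label{sec:galcoh}
Choose a finite Galois extension $L/K$, with group $G$, and a point
$Q \in C(L)$. The class of $C$ is that of the cocycle
$\sigma \mapsto [\sigma Q - Q]$. We identify $G$ with
$\Gal(L(E)/K(E))$. As in \cite{F}, the Brauer class of a $2$-cocycle
$c$ with values in $L(E)^\times$ is that of the crossed product
algebra
\[ B_c = \bigoplus_{\sigma \in G} L(E) v_\sigma, \qquad
v_\sigma \lambda = \sigma(\lambda) v_\sigma, \qquad
v_\sigma v_\tau = c_{\sigma,\tau} v_{\sigma\tau}. \]
This is a central simple $K(E)$-algebra of dimension $|G|^2$.

The map~\eqref{myisom} is defined as follows; see
\cite[Section 6.1]{F} or \cite[Lemma 3.2]{CK}. One applies the
connecting map of the sequence relating principal divisors, divisors
and divisor classes on $E$, and lifts the result to the unique Brauer
class that is trivial at $0$. Thus the image of the class of $C$ is
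represented by any $2$-cocycle $g$ with values in $L(E)^\times$ such
that
\begin{equation}
\label{goal}
\divv g_{\sigma,\tau} = d_\sigma + \sigma d_\tau - d_{\sigma\tau}
\quad \text{ and } \quad g_{\sigma,\tau}(0) = 1,
\end{equation}
where the $d_\sigma$ are divisors on $E_L$ with
$d_\sigma \sim ([\sigma Q - Q]) - (0)$.

\subsection{A divisor on $C \times E$}
We obtain such a cocycle from the obstruction to descending a
Poincar\'e divisor. This is a standard construction; compare
\cite[Section 3]{CK} and \cite{KL}. On $(C \times E)_L$ let
\[ \DD = \big(H + (Q)\big) \times E \; - \; \{ (Q+T,T) : T \in E \}. \]
Both $\DD$ and $\sigma\DD$ restrict on $C \times \{T\}$ to a divisor
of class $[H] - T$, and both restrict on $C \times \{0\}$ to $H$
itself. In particular $\sigma\DD - \DD$ is principal on the generic
fibre of the projection to $E$. So there are
$h_\sigma \in L(C \times E)^\times$ and divisors $d_\sigma$ on $E_L$
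with
\begin{equation}
\label{divh}
\divv h_\sigma = \sigma\DD - \DD - C \times d_\sigma.
\end{equation}
We take $h_1 = 1$. Multiplying $h_\sigma$ by a power of a local
parameter at $0 \in E$, we may assume that $0$ is not in the support
of $d_\sigma$. Then $h_\sigma$ restricts on $C \times \{0\}$ to a
function with divisor $H - H = 0$, and we scale $h_\sigma$ so that
this constant is $1$. Restricting the divisor classes in~\eqref{divh}
to $\{Q\} \times E$ gives
\[ d_\sigma \sim (0) - ([Q - \sigma Q]) \sim ([\sigma Q - Q]) - (0). \]

By~\eqref{divh} the $2$-cocycle
$c_{\sigma,\tau} = h_\sigma \, \sigma(h_\tau) / h_{\sigma\tau}$ has
divisor $-C \times (d_\sigma + \sigma d_\tau - d_{\sigma\tau})$. It
therefore takes values in $L(E)^\times$, and our scaling gives
$c_{\sigma,\tau}(0) = 1$. So $g = c^{-1}$ satisfies~\eqref{goal}, and
\eqref{myisom} sends the class of $C$ to $-[B_c]$.

\subsection{The generic Riemann--Roch space}
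Let $D$ be the generic fibre of $\DD$. It is a divisor on $C$ over the
field $L(E)$, and $[H-D]$ is the generic point of $E$. By
Theorem~\ref{thm1:alt}(i), the centre $Z = K[U]$ acts on $\LL(D)$
through its inclusion in $L(E)$. So the central simple algebra
$A' = A \otimes_Z K(E)$ acts $L(E)$-linearly on $\LL(D)$.

For $\sigma \in G$ define $v_\sigma : \LL(D) \to \LL(D)$ by
$v_\sigma(w) = h_\sigma \, \sigma(w)$. These maps satisfy the
relations defining $B_c$, and by (a) and (b) they commute with $A'$.
We obtain a homomorphism of $K(E)$-algebras
\[ A' \otimes_{K(E)} B_c \to \End_{K(E)}(\LL(D)). \]
The left hand side is simple, and both sides have dimension
$n^2|G|^2$, so this is an isomorphism. Hence $[A'] = -[B_c]$ in
$\Br(K(E))$, and this is the image of the class of $C$. \qed

\end{document}
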